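\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\parindent 0pt

{\large A note on the flexibility of the three dimensional sine--Gordon equation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An integro--differential ansatz is used to show that the initial value of a
solution of the Konopelchenko--Rogers sine--Gordon equation puts no
restriction on its final value. Any two smooth functions on a rectangle, and
any two Schwartz functions on the plane, are the values at $z=0$ and $z=1$ of
one smooth solution. Moreover, every smooth function on a box is a limit of
solutions in the H\"older norm of exponent $1/2$ in $z$. This exponent is
sharp.
\end{abstract}
\parskip 10pt

The three dimensional sine--Gordon equation of Konopelchenko and Rogers
\cite{KR} is an integrable equation which already occurs in the work of
Darboux (see \cite{CMM}). Families of exact solutions have been found by
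B\"acklund transformations \cite{KSR}, Pfaffians \cite{N}, and symmetry
reduction \cite{CMM}. Its initial value problem has been treated by inverse
scattering when boundary values at infinity are prescribed \cite{KD}. Without
such boundary values the solution is not unique. Shariati \cite{S} showed this
with solutions that depend on $x$ and $y$ through a single function, and it
also follows from the symmetries listed in \cite{CMM}. These examples do not
tell us which final values can follow a given initial value.

We show that all of them can, and that the solution can follow any prescribed
path on the way. The closest density results known to us are those of Ganzha
\cite{G}. They are local, and concern the potentials and orthogonal systems
generated by Moutard and Ribaucour transformations. Here solutions turn out to
be dense among \emph{all} functions. Our tools have known sources. The ansatz
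is a variant of Zakharov's dressing with a skew--symmetry constraint \cite{Z}
and of the vectorial Ribaucour transformation \cite{LM}. The inverse problem
is of the type studied by Nizhnik and Tarasov \cite{NT}. Steering by small
loops is the idea behind Chow's theorem \cite{C}, and the role of the exponent
$1/2$ for the area of a loop is familiar from \cite{Y,L}. Of these results
only Young's inequality is used without proof.

The equation is
\begin{equation}\tag{1}
\left(\frac{\theta_{zx}}{\sin\theta}\right)_x
-\left(\frac{\theta_{zy}}{\sin\theta}\right)_y
+\frac{\theta_x\theta_{zy}-\theta_y\theta_{zx}}{\sin^2\theta}=0 .
\end{equation}
Put $\xi=x+y$, $\eta=x-y$ and $\phi=\theta/2$. After multiplication by
$\frac1{16}\sin^2\theta$, equation (1) reads
\begin{equation}\tag{2}
\sin\phi\cos\phi\;\phi_{\xi\eta z}+\sin^2\!\phi\;\phi_\eta\phi_{\xi z}
-\cos^2\!\phi\;\phi_\xi\phi_{\eta z}=0 .
\end{equation}
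We call a smooth real function $\theta$ a \emph{solution} if there are smooth
functions $a,b$ with
\begin{equation}\tag{3}
\phi_{\xi z}=a\cos\phi,\qquad \phi_{\eta z}=b\sin\phi,\qquad
a_\eta=\phi_\xi b,\qquad b_\xi=-\phi_\eta a .
\end{equation}
This system implies (2) everywhere, and it is equivalent to (1) where
$\sin\theta\ne0$. It keeps its form under separate changes of the variables
$\xi$, $\eta$ and $z$, with $a$ and $b$ multiplied by the corresponding
derivatives.

Let $\Omega$ be a closed rectangle with sides parallel to the $\xi$ and $\eta$
axes. For a function of $z\in[0,1]$ and of other variables we write
\[
\|f\|_{\alpha,m}=\sup_z\|f(z)\|_{C^m}
+\sup_{z\ne z'}\frac{\|f(z)-f(z')\|_{C^m}}{|z-z'|^\alpha},
\]
where $C^m$ refers to the other variables. The results are as follows.

{\bf Theorem A.} {\it Let $\Theta$ be any smooth function on
$\Omega\times[0,1]$, let $Z\subset[0,1]$ be a finite set containing $0$ and
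$1$, and let $m\in\mathbb N$ and $\varepsilon>0$. There is a solution $\theta$
on $\Omega\times\mathbb R$ such that
\[
\theta=\Theta\ \text{ on }\Omega\times Z,\qquad
\|\theta-\Theta\|_{1/2,m}<\varepsilon ,
\]
and $\theta_z=a=b=0$ outside $0<z<1$. The same holds with $\mathbb R^2$ in
place of $\Omega$ if $\Theta$, written in the variables $\arctan\xi$,
$\arctan\eta$, $z$, extends smoothly to the closed box.}

{\bf Theorem B.} {\it Let $\alpha>1/2$. If a smooth function $\Theta$ on
$\Omega\times[0,1]$ is a limit of solutions in the norm $\|\cdot\|_{\alpha,2}$,
then $\Theta/2$ satisfies (2). Hence Theorem A is false for every exponent
larger than $1/2$.}

{\bf Corollary C.} {\it Let $\theta_0$ and $\theta_1$ be smooth functions of
$(x,y)$.\\
(i) If they are given on $\Omega$, there is a solution on
$\Omega\times\mathbb R$ equal to $\theta_0$ for $z\le0$ and to $\theta_1$ for
$z\ge1$.\\
(ii) If each is a constant plus a Schwartz function on $\mathbb R^2$, there is
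such a solution on all of $\mathbb R^3$.\\
(iii) If they are given on $\mathbb R^2$ with no growth condition, there is a
solution on $\mathbb R^2\times(0,1)$ which tends to $\theta_0$ as $z\to0$ and
to $\theta_1$ as $z\to1$, locally uniformly with all $(x,y)$ derivatives.\\
In (i) and (ii), if $\theta_0$ and $\theta_1$ take values in a compact
subinterval of $(0,\pi)$, one can have $0<\theta<\pi$, so that (1) holds at
every point.}

\medskip
We start with the ansatz. Let $(x_1,x_2)=(\xi,\eta)$ lie in $Q=[0,1]^2$. For
functions $f,u:[0,1]\to\mathbb R^2$ and a real $2\times2$ matrix kernel
$M(s,t)$ on $[0,1]^2$, set
\[
\langle f,u\rangle=\sum_j\int_0^{x_j}f_j(t)u_j(t)\,dt,\qquad
(Mu)_i(s)=\sum_j\int_0^{x_j}M_{ij}(s,t)u_j(t)\,dt .
\]
Both expressions depend on $(\xi,\eta)$. Let $f\otimes g$ be the kernel
$f_i(s)g_j(t)$, and let $M^*_{ij}(s,t)=M_{ji}(t,s)$. A pair $(M,h)$, with
$h:[0,1]\to\mathbb R^2$, is called \emph{admissible} if
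\begin{equation}\tag{4}
M+M^*=-h\otimes h .
\end{equation}
Given $c\in\mathbb R^2$ and a function $F(s)$, consider the linear problem
\begin{equation}\tag{5}
u'=Mu-c_2h+F,\qquad u(0)=c+\langle h,u\rangle e_2 ,
\end{equation}
where the prime is $d/ds$ and $e_1,e_2$ is the standard basis. This is the
integral equation $(1-T)u=c+\int_0^s(F-c_2h)$, where $T$ acts like $M$ but has
the kernel
\[
T_{ij}(s,t)=\delta_{i2}h_j(t)+\int_0^sM_{ij}(\sigma,t)\,d\sigma .
\]
We call the pair \emph{regular} if $1-T$ is invertible on continuous functions
for every $(\xi,\eta)\in Q$. The solution of (5) is then denoted by $U[c,F]$,
and $(u_1(\xi),u_2(\eta))$ is called its \emph{outgoing value}.

The operator $T$ involves $u$ only through $v_j(\tau)=u_j(x_j\tau)$,
$0\le\tau\le1$. So the integral equation is equivalent to one for $v$, on a
fixed interval, with the kernel $x_jT_{ij}(x_i\sigma,x_j\tau)$. This kernel is
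of class $C^m$ in $(\xi,\eta)$ and depends linearly and continuously on
$(M,h)\in C^m$. Inversion is a smooth map in the Banach algebra of
operator--valued $C^m$ functions on $Q$. Therefore the regular pairs form an
open set in $C^m$, and $v$, as a $C^m$ function of $(\xi,\eta)$, depends
smoothly on $(M,h)$. For smooth data, $u$ is smooth in $s,\xi,\eta$ and in any
further parameter.

Let $(M,h)$ be admissible and regular, and write the outgoing value of
$u=U[c,0]$ as $Rc$, with a $2\times2$ matrix $R(\xi,\eta)$. By (4) and (5),
\[
|Rc|^2-|u(0)|^2=2\langle u,u'\rangle
=-\langle h,u\rangle^2-2c_2\langle h,u\rangle=|c|^2-|u(0)|^2 .
\]
Thus $R$ is orthogonal. Since $R(0,0)=1$, there is a unique continuous $\phi$
on $Q$ with
\begin{equation}\tag{6}
R=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix},
\qquad\phi(0,0)=0 .
\end{equation}
We write $\phi=\mathcal F(M,h)$. The formula $\phi=\arg(R_{11}+iR_{21})$
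extends $\mathcal F$ to a smooth map from a $C^m$ neighbourhood of the
admissible regular pairs into $C^m(Q)$.

Next, differentiate (5) with respect to $x_j$, keeping $s,c,F$ fixed. The only
new terms come from an upper limit of integration, and they are proportional
to $u_j(x_j)$. So every $u=U[c,F]$ satisfies
\begin{equation}\tag{7}
u_\xi=u_1(\xi)\,w^1,\qquad u_\eta=u_2(\eta)\,w^2,
\end{equation}
where
\[
w^j=U\big[\,h_j(x_j)e_2,\ M(\cdot,x_j)e_j+h_j(x_j)h\,\big]
\]
does not depend on $c$ or $F$.

Now let the pair depend on $z$ according to
\begin{equation}\tag{8}
M_z=-h\otimes h_z ,
\end{equation}
which preserves (4). Put $X_j=\langle h_z,U[e_j,0]\rangle$. For $u=U[e_1,0]$,
differentiation of (5) gives
\[
u_z'=Mu_z-X_1h,\qquad u_z(0)=X_1e_2+\langle h,u_z\rangle e_2 .
\]
This says that $u_z=X_1U[e_2,0]$. Taking outgoing values we get
$(Re_1)_z=X_1Re_2$, that is, $\phi_z=X_1$. On the other hand, (7) gives
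\[
(X_j)_\xi=aR_{1j},\qquad (X_j)_\eta=bR_{2j},
\]
with
\[
a=h_{1z}(\xi)+\langle h_z,w^1\rangle,\qquad
b=h_{2z}(\eta)+\langle h_z,w^2\rangle .
\]
For $j=1$ these are the first two equations of (3). Equality of the mixed
derivatives of $X_1$ and of $X_2$ gives
\[
(a\cos\phi)_\eta=(b\sin\phi)_\xi,\qquad
-(a\sin\phi)_\eta=(b\cos\phi)_\xi ,
\]
and these are equivalent to the last two equations of (3). We have proved the
following.

{\bf Lemma 1.} {\it If a smooth family $(M,h)$ is admissible and regular for
each $z$ and satisfies (8), then $\theta=2\mathcal F(M,h)$ is a solution. At
each $z$ where $h_z$ vanishes identically, $\theta_z=a=b=0$.}

The ansatz can reproduce a prescribed function of $(\xi,\eta)$, with no
smallness assumption. For a scalar function $k(s,t)$ let
\[
M_k(s,t)=\begin{pmatrix}0&k(s,t)\\-k(t,s)&0\end{pmatrix},
\]
so that $(M_k,0)$ is admissible.

{\bf Lemma 2.} {\it Let $\Phi$ be smooth on $Q\times[0,1]$ and vanish for
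$\xi=0$ and for $\eta=0$. There is a smooth function $k(s,t,z)$ such that, for
each $z$, the pair $(M_k,0)$ is regular and $\mathcal F(M_k,0)=\Phi$.}

{\it Proof.} We suppress $z$ and first take any smooth $k$. For $\eta=0$ we
have $T^2=0$, so $1-T$ is invertible on some strip
$Q_\gamma=[0,1]\times[0,\gamma]$ with $\gamma>0$. On any such strip, (6) and
(7) hold, and $w^2=U[0,k(\cdot,\eta)e_1]$. Problem (5) gives $u_1'=F_1$ when
$\eta=0$, and $u_2'=F_2$ when $\xi=0$. In particular $\phi$ vanishes on both
axes.

By (7), the outgoing value $\psi$ of any $U[c,F]$ satisfies
$\psi_{1\eta}=w^2_1(\xi)\psi_2$ and $\psi_{2\xi}=w^1_2(\eta)\psi_1$. Applying
this to the two columns of $R$ identifies the coefficients:
\begin{equation}\tag{9}
w^2_1(\xi)=-\phi_\eta,\qquad w^1_2(\eta)=\phi_\xi .
\end{equation}
Hence the outgoing value of $U[0,F]$ solves the Goursat problem
\begin{equation}\tag{10}
\psi_{1\eta}=-\phi_\eta\psi_2,\quad \psi_{2\xi}=\phi_\xi\psi_1,\quad
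\psi_1(\xi,0)=\int_0^\xi F_1,\quad \psi_2(0,\eta)=\int_0^\eta F_2 .
\end{equation}
When $F_2=0$, this is the linear ordinary differential equation
$\psi_{1\eta}=\Lambda_\phi(\eta)\psi_1$, where
\[
(\Lambda_\phi(\eta)f)(\xi)
=-\phi_\eta(\xi,\eta)\int_0^\xi\phi_\xi(s,\eta)f(s)\,ds .
\]
The operators $\Lambda_\phi(\eta)$ form a smooth family of bounded operators
on each $C^r[0,1]$. Let $P_\phi(\eta)$ be the invertible propagator, defined
by $\partial_\eta P_\phi=\Lambda_\phi P_\phi$ and $P_\phi(0)=1$. Take
$F=k(\cdot,t)e_1$ and evaluate at $\eta=t$, where $U[0,F]=w^2$. By (9),
\begin{equation}\tag{11}
-\phi_\eta(\cdot,t)=P_\phi(t)\kappa(\cdot,t),\qquad
\kappa(s,t)=\int_0^sk(\sigma,t)\,d\sigma .
\end{equation}

We now choose $k$ by reading (11) backwards:
\[
\kappa(\cdot,t)=-P_\Phi(t)^{-1}\Phi_\eta(\cdot,t),\qquad k=\kappa_s .
\]
This function is smooth in $(s,t,z)$. The operator $P_\Phi$ preserves the
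value of a function at $0$, so $\kappa(0,t)=-\Phi_\eta(0,t)=0$. Therefore
$\kappa=\int_0^sk$, and $\Phi$ satisfies (11) with this $k$.

On every strip $Q_\gamma$ where $1-T$ is invertible we have $\phi=\Phi$. To
see this, let $d(t)=\|\phi_\eta(\cdot,t)-\Phi_\eta(\cdot,t)\|_{C^1}$. Both
functions vanish at $\eta=0$, so
$\|\phi(\cdot,t)-\Phi(\cdot,t)\|_{C^1}\le\int_0^td$. In the operator norm of
$C^1[0,1]$ it follows that
\[
\|\Lambda_\phi(t)-\Lambda_\Phi(t)\|\le C\Big(d(t)+\int_0^td\Big),
\qquad \|P_\phi(t)-P_\Phi(t)\|\le C\int_0^td ,
\]
the second bound by Duhamel's formula. Subtracting the two versions of (11)
gives $d(t)\le C\int_0^td$. Hence $d=0$.

It remains to prove regularity. Let $\gamma_*$ be the supremum of those
$\gamma\le1$ for which $1-T$ is invertible on $Q_\gamma$. For $\eta<\gamma_*$
let $G(\xi,\eta)$ be the operator $F\mapsto U[0,F]$, measured in the supremum
norm. The coefficients in (10) are now derivatives of the given function
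$\Phi$. Picard iteration therefore gives $\sup|\psi|\le C\sup|F|$, with $C$
depending only on $\Phi$. By (7),
\[
\partial_\eta(GF)=\psi_2\;G\big(k(\cdot,\eta)e_1\big),
\]
and so
\[
\|G(\xi,\eta)\|\le\|G(\xi,0)\|+C\int_0^\eta\|G(\xi,t)\|\,dt .
\]
By Gronwall's inequality $G$ is bounded uniformly for $\eta<\gamma_*$, and
then so is $(1-T)^{-1}=1+GM_k$. Since $T$ is norm continuous in $(\xi,\eta)$,
the operator $1-T$ is invertible at $\eta=\gamma_*$ as well. Invertibility is
an open condition, so $\gamma_*=1$ and the pair is regular. $\Box$

Equation (8) leaves $h$ free. When $h$ runs around a closed loop, $M$ changes
by the area of that loop. We need loops of unit area with small H\"older
seminorm $[\,\cdot\,]_{1/2}$.

{\bf Lemma 3.} {\it For every $\delta>0$ there are $p,q\in C_c^\infty(0,1)$
with $\int_0^1pq'=1$ and $[p]_{1/2},[q]_{1/2}\le\delta$.}

{\it Proof.} Let
\[
\tilde p(\tau)=\sum_{j=1}^J2^{-j}\sin(2\pi4^j\tau),\qquad
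\tilde q(\tau)=\sum_{j=1}^J2^{-j}\big(1-\cos(2\pi4^j\tau)\big).
\]
These functions vanish at $0$ and $1$, and $\int_0^1\tilde p\tilde q'=\pi J$.
Their increments are at most
\[
\sum_j2^{-j}\min(2,\,2\pi4^j|\tau-\tau'|)\le C|\tau-\tau'|^{1/2},
\]
with $C$ independent of $J$. Fix a smooth nondecreasing function $\rho$ on
$[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Take
$p=\tilde p\circ\rho/\sqrt{\pi J}$ and $q=\tilde q\circ\rho/\sqrt{\pi J}$,
with $J$ large. $\Box$

{\it Proof of Theorem A.} After affine changes of $\xi$ and $\eta$ we may
assume that $\Omega=[\frac12,1]^2$. Extend $\Theta/2$ to a smooth function
$\Phi$ on $Q\times[0,1]$ that vanishes for $\xi=0$ and for $\eta=0$, and take
$k$ from Lemma 2. Extend $k$ to a smooth function periodic in $s$ and $t$, and
expand it as
\[
k(s,t,z)=\sum_{n\ge1}\lambda_n(z)f_n(s)g_n(t).
\]
Here $f_n$ and $g_n$ are sines and cosines, ordered by increasing total
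frequency. For all $r$ and $N$,
\[
\|f_n\|_{C^r}+\|g_n\|_{C^r}\le C_rn^r,\qquad
\sup_z|\lambda_n'(z)|\le C_Nn^{-N}.
\]

Take $p,q$ from Lemma 3, and choose a partition $0=z_0<\dots<z_L=1$ which
contains $Z$ and has mesh $\ell$. Divide $[z_{j-1},z_j)$ into consecutive
intervals $I_{jn}$, $n\ge1$, of lengths
$|I_{jn}|=(z_j-z_{j-1})/(n(n+1))$. The numbers
$\mu_{jn}=\lambda_n(z_j)-\lambda_n(z_{j-1})$ satisfy
\begin{equation}\tag{12}
|\mu_{jn}|\le C_Nn^{-N}|I_{jn}|\quad\text{for all }N,
\end{equation}
with constants independent of the partition. Let $\tau(z)$ be the increasing
affine map of $I_{jn}$ onto the unit interval, and define on $I_{jn}$
\[
h_1(s,z)=|\mu_{jn}|^{1/2}p(\tau)f_n(s),\qquad
h_2(s,z)=-\operatorname{sgn}(\mu_{jn})\,|\mu_{jn}|^{1/2}q(\tau)g_n(s).
\]
Put $h=0$ for all other real $z$. By (12), every derivative of $h$ on $I_{jn}$
tends to zero uniformly as $n\to\infty$. So $h$ is smooth on
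$[0,1]\times\mathbb R$ and vanishes to infinite order at each $z_j$. Set
\[
M(z)=M_{k(0)}-\int_0^zh\otimes h_z\,dz ,
\]
where $k(z)$ stands for $k(\cdot,\cdot,z)$. The family $(M,h)$ is smooth and
satisfies (4) and (8).

We have $\int pp'=\int qq'=0$ and $\int pq'=-\int qp'=1$. Hence the change of
$M$ across $I_{jn}$ is exactly $M_{k'}$ with $k'=\mu_{jn}f_n(s)g_n(t)$.
Summing over $n$ and $j$ gives
\begin{equation}\tag{13}
(M,h)=(M_k,0)\quad\text{at every }z=z_j .
\end{equation}

We now estimate the two families between these levels. Below, $C$ is
independent of $\delta$ and of the partition, and $C_\delta$ is independent of
the partition. On $I_{jn}$, the $1/2$--H\"older seminorm of $h$ with values in
$C^m$ is at most
\[
C\delta\,n^m|\mu_{jn}|^{1/2}|I_{jn}|^{-1/2}\le C\delta ,
\]
by (12). Since $h$ vanishes at the ends of all these intervals,
$\|h\|_{1/2,m}\le C\delta$. Again by (12),
\[
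\|M_z\|_{C^m}\le C_\delta\,n^{2m}|\mu_{jn}|\,|I_{jn}|^{-1}\le C_\delta .
\]
Thus $M-M_k$ has Lipschitz constant $C_\delta$ in $z$, and it vanishes at each
$z_j$. Its increments are therefore at most $C_\delta\min(|z-z'|,2\ell)$.
Writing $Y=(M,h)$ and $Y_0=(M_k,0)$, we obtain
\[
\|Y-Y_0\|_{1/2,m}\le C\delta+C_\delta\,\ell^{1/2}.
\]
This is as small as we please if we choose first $\delta$ and then $\ell$.

The curve $Y_0$ is smooth and compact, and it consists of regular pairs. So
$Y(z)$ is regular for all $z$ when the last bound is small, and by Lemma 1 the
function $\theta=2\mathcal F(Y)$ is a solution on $Q\times\mathbb R$. It has
$\theta_z=a=b=0$ outside $0<z<1$. By (13) it equals $2\Phi$ at each $z_j$.
Finally, $D\mathcal F$ is bounded and Lipschitz on a neighbourhood of the
curve $Y_0$. The identity
\[
\mathcal F(Y)-\mathcal F(Y_0)
=\int_0^1D\mathcal F\big(Y_0+r(Y-Y_0)\big)(Y-Y_0)\,dr
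\]
then gives $\|\theta-2\Phi\|_{1/2,m}\le C\|Y-Y_0\|_{1/2,m}$. This proves the
theorem on $\Omega$.

For the plane, apply this result in the variables $\arctan\xi$ and
$\arctan\eta$, and change back. System (3) is preserved, and the
$C^m(\mathbb R^2)$ norm is bounded by a constant times the $C^m$ norm on the
closed square. $\Box$

{\it Proof of Corollary C.} For (i) and (ii) apply Theorem A to
$\Theta=(1-z)\theta_0+z\theta_1$. In case (ii), note that a Schwartz function
is smooth on the closed square in the variables $\arctan\xi$, $\arctan\eta$.
The last assertion of the corollary follows by taking $\varepsilon$ small.

For (iii) choose increasing levels $\zeta_n$, $n\in\mathbb Z$, which tend to
$0$ as $n\to-\infty$ and to $1$ as $n\to+\infty$. Let
$\chi_n\in C_c^\infty(\mathbb R^2)$ equal $1$ on the disc of radius $|n|$.
Prescribe the value $\chi_n\theta_0$ at $\zeta_n$ for $n\le0$, and the value
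$\chi_n\theta_1$ for $n>0$. On each interval $[\zeta_n,\zeta_{n+1}]$, rescaled
to unit length, apply Theorem A to the linear interpolation of these values,
with $m=|n|$ and $\varepsilon=1/(1+|n|)$. Each piece extends smoothly with
$\theta_z=a=b=0$ beyond its interval, so the pieces form one solution. On a
fixed compact set the interpolating function equals $\theta_0$ for $z$ near
$0$ and $\theta_1$ for $z$ near $1$. This gives the stated limits. $\Box$

{\it Proof of Theorem B.} Young's inequality \cite{Y} states that, for
$\alpha>1/2$ and smooth functions $f,g$ on $[0,1]$,
\[
\Big|\int_0^\zeta fg_z\,dz\Big|\le C_\alpha\|f\|_{C^\alpha}\|g\|_{C^\alpha},
\qquad0\le\zeta\le1 .
\]
At a fixed point $(\xi,\eta)$, the left side of (2) is a sum of three terms
$fg_z$. In each, $f$ is a smooth function of $\phi,\phi_\xi,\phi_\eta$, and
$g$ is one of $\phi_{\xi\eta},\phi_\xi,\phi_\eta$. Its integral over
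$[0,\zeta]$ is therefore continuous with respect to $\|\cdot\|_{\alpha,2}$.
This integral vanishes for solutions, so it vanishes for $\Theta/2$, and
differentiation in $\zeta$ gives (2). The function $\Theta=\pi/2+z\xi\eta$
violates (2) at $z=0$, so it is not such a limit. $\Box$

\medskip
The three dimensional Toda model of \cite{KR}, also considered in \cite{S},
behaves differently. It is the system
\[
\Big(e^{-\sum_\beta K^{\alpha\beta}\psi_\beta}\psi_{\alpha zx}\Big)_x
-\sigma^2\Big(e^{-\sum_\beta K^{\alpha\beta}\psi_\beta}\psi_{\alpha zy}\Big)_y=0,
\qquad\alpha=1,2,
\]
where $K$ is a Cartan matrix. Choose $d_1,d_2>0$ with $d_1K^{12}=d_2K^{21}$.
Multiply the equation with index $\alpha$ by
$d_\alpha e^{\sum_\beta K^{\alpha\beta}\psi_\beta}$ and add. The result is
$I_z=0$, where
\[
I=\sum_\alpha d_\alpha(\psi_{\alpha xx}-\sigma^2\psi_{\alpha yy})
-\frac12\sum_{\alpha,\beta}d_\alpha K^{\alpha\beta}
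(\psi_{\alpha x}\psi_{\beta x}-\sigma^2\psi_{\alpha y}\psi_{\beta y}).
\]
Two states with different functions $I(x,y)$ cannot be joined. This elementary
obstruction shows that Corollary C does not follow merely from the
non--uniqueness which the two models share.

Three remarks close this note.\\
1. Suppose that $a$ vanishes on a side $\eta=\mathrm{const}$ of $\Omega$, and
$b$ on a side $\xi=\mathrm{const}$, for all $z$. The last two equations of (3)
are then a homogeneous Goursat problem. They force $a=b=0$, so $\theta_z$
depends on $z$ alone. Our solutions are thus driven from the boundary, and
there is no conflict with \cite{KD}, where boundary values are fixed. Since $z$
can be rescaled, Corollary C(i) is a statement of global exact boundary
controllability in arbitrarily short time.\\
2. By Corollary C(i), a functional of $\theta(\cdot,\cdot,z)$ on
$C^\infty(\Omega)$ which is conserved by all solutions must be constant. This
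is a nonlinear effect: the linearization of (1) at $\theta=\pi/2$ conserves
$\theta_{xx}-\theta_{yy}$ at every point.\\
3. In Corollary C(iii) we do not claim smoothness in $z$ at the two end levels.
We also leave open whether $I$ is the only obstruction for the coupled Toda
model, and which states can be joined in the Euclidean version of (1)
considered in \cite{S}.

\end{document}
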